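\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pm}{\mathbb{P}}
\newcommand{\W}{\mathrm{W}_1}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ind}{\mathbf{1}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rmk}[theo]{Remark}

\begin{document}

\title{A short proof of the selection principle for the $N$-BBM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the $N$-BBM, $N$ Brownian particles on the line branch at rate one, and each birth is paid for by the death of the leftmost particle. Berestycki and Tough proved that the stationary empirical measure, seen from the leftmost particle, converges in mean Wasserstein-$1$ distance to the minimal travelling wave $2xe^{-\sqrt2x}$. We give a short proof of this theorem that works directly with the particles. It combines the monotonicity of the gaps with a variance bound, and identifies the limit from a linear ODE with constant coefficients. It needs neither a hydrodynamic limit theorem nor any theory of free boundary problems.
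\end{abstract}

\section{Introduction and main results}

Fix $N\ge2$. In the \emph{$N$-branching Brownian motion with selection} ($N$-BBM), $N$ particles follow independent standard Brownian motions in $\R$. Each of them gives birth at rate one, at its current position, and at every birth the leftmost particle is discarded. We always list the positions in increasing order, $\vec X_t=(X^1_t\le\dots\le X^N_t)$, and put
\[
L_t:=X^1_t,\qquad Y^i_t:=X^i_t-L_t,\qquad \vec Y_t:=(Y^1_t,\dots,Y^N_t).
\]
By translation invariance, $\vec Y_t$ is a Markov process on $\Gamma_N:=\{\vec y:0=y_1\le\dots\le y_N\}$. Let $\psi^N$ be a stationary distribution for it. There is exactly one \cite[Theorem 1.1]{BT24}, but stationarity is the only property of $\psi^N$ that we use. We write $\Theta^N(\vec x):=\frac1N\sum_i\delta_{x_i}$ for the empirical measure of $\vec x$. It does not depend on the labelling, so nothing is lost by ordering the particles.

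For large $N$, and on bounded time intervals, the density of particles is described \cite{DFPS19,BBP19} by the free boundary problem
\begin{equation}\label{eq:FBP}
\partial_tu=\tfrac12\partial_x^2u+u\quad(x>L_t),\qquad u(t,L_t)=0,\qquad\int_{L_t}^\infty u(t,x)\,dx=1 .
\end{equation}
This problem, which we recall only as motivation, has a travelling wave of every speed $c\ge\sqrt2$. The slowest has the profile
\[
\pi_{\min}(x):=2xe^{-\sqrt2x}\,\Ind(x>0),
\]
a probability density with mean $\sqrt2$. The selection principle says that this is the wave chosen by the particle system in equilibrium.

For probability measures on $\R$ with finite first moments, the Wasserstein-$1$ distance satisfies
\[
\W(\mu,\nu)=\int_\R\big|\mu((x,\infty))-\nu((x,\infty))\big|\,dx=\sup_{f\ 1\text{-Lipschitz}}|\mu(f)-\nu(f)|,
\]
where $\mu(f):=\int f\,d\mu$. We prove the main theorem of \cite{BT24} in its strong form.

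\begin{theo}[Selection principle for the $N$-BBM]\label{theo:main}
As $N\to\infty$,
\[
\E_{\vec Y\sim\psi^N}\big[\W(\Theta^N(\vec Y),\pi_{\min})\big]\to0 .
\]
In particular, $\Theta^N(\vec Y)\to\pi_{\min}$ weakly in probability.
\end{theo}

\subsection{Proof strategy and organisation of the paper}

Start all the particles at the origin. The gaps between neighbours then increase stochastically with time, and they stay below the stationary gaps (Subsection \ref{sub:gaps}). The mean distance from a particle to the leftmost one is the velocity of the barycentre, which is at most $\sqrt2$ (Subsection \ref{sub:speed}). Up to a time of order $\log N$ the empirical measure is almost deterministic (Subsection \ref{sub:conc}).

A bounded increasing function must be almost constant somewhere in a long interval. So there is a time $t_N$ at which the profile is almost deterministic, has almost stopped changing, and moves at speed at most $\sqrt2$. Any limit of these profiles solves a linear ODE, and positivity leaves only $\pi_{\min}$ (Subsection \ref{sub:limits}). The stationary profile lies to the right of the profile at time $t_N$, while its expected mean is at most that of $\pi_{\min}$. This forces it to converge to $\pi_{\min}$ too (Subsection \ref{sub:end}).

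Apart from basic stochastic calculus and weak convergence, we quote two classical results: the description of ranked Brownian motions as a reflected Brownian motion, and the Efron--Stein inequality. Both are stated where they are used.

\subsection{Background and related results}

Branching-selection systems go back to Brunet and Derrida \cite{BD97}. The selection problem for the $N$-BBM was raised in \cite{Mai12,GJ13} and solved by Berestycki and Tough \cite{BT24}, whose proof is the only earlier one we know. They extend the hydrodynamic limit of \cite{DFPS19} to random initial data, and deduce that subsequential limits of the stationary empirical measures are invariant under the recentred flow of \eqref{eq:FBP}. They classify these limits using the well-posedness theory of \cite{BBP19}, a stretching lemma inherited from the Fisher--KPP equation, a stochastic representation of \eqref{eq:FBP}, and a result on quasi-stationary distributions. None of these steps is needed here. The long-time behaviour of \eqref{eq:FBP} itself has since been determined by Berestycki, Penington and Tough \cite{BPT25}; we do not use that work either.

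Several of our ideas have earlier sources. From \cite{BT24} we take the observation that the stationary mean is the velocity, hence at most $\sqrt2$, and the idea of playing this bound against a comparison with a point-mass initial condition. That comparison, and the resulting monotonicity in time, are due for PDEs to Kolmogorov, Petrovskii and Piskunov \cite{KPP37}. Proposition \ref{prop:gaps} is a particle version of their stretching lemma. Its Brownian part is a known comparison theorem \cite{KW96,Sar19}, which we reprove, and the coupling by ranks is used in the appendix of \cite{BT24} to compare positions. For other particle systems, comparisons of this type have been combined with hydrodynamic limits to prove convergence of the velocity \cite{BCD86,GJM20,GS21}. Our contribution is to run the stretching argument at finite $N$ and obtain the whole profile from it. The stationary system then never has to be passed through a hydrodynamic limit, and a variance bound for a single initial condition is enough.

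\section{Proof of Theorem \ref{theo:main}}

We mostly suppress $N$ from the notation, and write
\[
\mu_t:=\Theta^N(\vec X_t),\qquad \rho_t:=\Theta^N(\vec Y_t),\qquad b(\vec y):=\frac1N\sum_{i=1}^Ny_i,\qquad M_t:=\frac1N\sum_{i=1}^NX^i_t=L_t+b(\vec Y_t).
\]
Under $\E_{\vec x}$ the process starts from $\vec x$. \emph{When there is no subscript, all particles start at $0$.}

We use the usual embedding in branching Brownian motion. Take $N$ independent trees, rooted at $x_1,\dots,x_N$, in which every particle moves as a Brownian motion, lives forever and gives birth at rate one. Initially the roots are \emph{active}. When an active particle gives birth, the leftmost active particle becomes inactive for good and the child becomes active. Children of inactive particles are inactive. The active particles form an $N$-BBM. Bounding a sum over active particles by the sum over all particles gives, for $f\ge0$ and a standard Brownian motion $B$,
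\begin{equation}\label{eq:manytoone}
\E_{\vec x}[\mu_t(f)]\le\frac{e^t}N\sum_{i=1}^N\E[f(x_i+B_t)].
\end{equation}
A birth from the $j$th particle changes $\mu_t(f)$ by $(f(X^j_t)-f(L_t))/N$. So for $f\in C^2(\R)$ with $f'$ and $f''$ bounded, It\^o's formula gives
\begin{equation}\label{eq:Ito}
\E_{\vec x}[\mu_t(f)]-\mu_0(f)=\int_0^t\E_{\vec x}\big[\mu_s(\tfrac12f''+f)-f(L_s)\big]\,ds,
\end{equation}
the necessary integrability being supplied by \eqref{eq:manytoone}.

\subsection{The gaps are monotone}\label{sub:gaps}

Write $\vec x\preceq\vec z$ if $x_{k+1}-x_k\le z_{k+1}-z_k$ for all $1\le k<N$.

\begin{prop}\label{prop:gaps}
Two $N$-BBMs whose initial configurations are ordered by $\preceq$ can be coupled so that they remain ordered at all times.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:gaps}]
The increasing rearrangement of $N$ independent Brownian motions is a normally reflected Brownian motion in $\{x_1\le\dots\le x_N\}$ \cite{BG08,Sar19}. That is, it has the law of the solution of
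\[
dX^k=dB^k+d\Lambda^{k-1}-d\Lambda^k,\qquad X^1\le\dots\le X^N,
\]
where the $B^k$ are independent Brownian motions, $\Lambda^0=\Lambda^N=0$, and for $1\le k<N$ the process $\Lambda^k$ is continuous, non-decreasing, and grows only when the gap $G^k:=X^{k+1}-X^k$ vanishes. This system has a unique strong solution from every starting point \cite{Tan79}.

Mark the process with the larger initial gaps by a tilde. Between births, drive both processes by the same $B^k$. Let the births occur at the times of a common Poisson process of rate $N$, and from the same uniformly chosen rank $j$. A birth with $j=1$ changes nothing. A birth with $j\ge2$ replaces the vector of gaps by
\[
(G^2,\dots,G^{j-1},0,G^j,\dots,G^{N-1}),
\]
which preserves the order.

Between births, put $H^k:=G^k-\tilde G^k$ and $R^k:=\Lambda^k-\tilde\Lambda^k$. Then $dH^k=2\,dR^k-dR^{k-1}-dR^{k+1}$. In particular $H^k$ is continuous and of finite variation, so $d(H^k)_+=\Ind(H^k>0)\,dH^k$ and $\Ind(H^k=0)\,dH^k=0$. At each time define weights $w^0,\dots,w^N\in[0,1]$ as follows. Set $w^0=w^N=0$, set $w^k=1$ if $H^k>0$ and $w^k=0$ if $H^k<0$, and interpolate linearly in $k$ across the indices with $H^k=0$. Summation by parts gives
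\[
d\sum_{k=1}^{N-1}(H^k)_+=\sum_{k=1}^{N-1}w^k\,dH^k=\sum_{k=1}^{N-1}(2w^k-w^{k-1}-w^{k+1})\,dR^k .
\]
When $H^k>0$, the bracket is non-negative, and $dR^k\le0$ because $G^k>0$. When $H^k<0$, the bracket is non-positive, and $dR^k\ge0$ because $\tilde G^k>0$. When $H^k=0$, the bracket vanishes. So $\sum_k(H^k)_+$ cannot increase, and it stays at $0$.
\end{proof}

The configuration $\vec 0$ is minimal for $\preceq$. Comparing it with an initial condition distributed as $\vec Y_{t-s}$, or as $\psi^N$, we obtain two couplings for the process started from $\vec 0$:
\begin{align}
&\text{for $s\le t$, copies of $\vec Y_s$ and $\vec Y_t$ with $Y^i_s\le Y^i_t$ for all $i$;}\label{eq:couple1}\\
&\text{for $t\ge0$, a copy of $\vec Y_t$ and $\vec Y\sim\psi^N$ with $Y^i_t\le Y^i$ for all $i$.}\label{eq:couple2}
\end{align}

\subsection{The velocity of the barycentre is at most $\sqrt2$}\label{sub:speed}

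Define $v(t):=\E[b(\vec Y_t)]$ and $m(t):=\E[M_t]$. By \eqref{eq:Ito} with $f(x)=x$, we have $m(t)=\int_0^tv(s)\,ds$.

\begin{prop}\label{prop:speed}
The function $v$ is non-decreasing with values in $[0,\sqrt2]$, and $\E_{\vec Y\sim\psi^N}[b(\vec Y)]\le\sqrt2$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:speed}]
For $\vec y\in\Gamma_N$, we apply in turn \eqref{eq:Ito} with $f(x)=x$, Jensen's inequality and \eqref{eq:manytoone}:
\[
\int_0^t\E_{\vec y}[b(\vec Y_s)]\,ds=\E_{\vec y}[M_t]-b(\vec y)\le\frac1{\sqrt2}\log\E_{\vec y}\Big[\int e^{\sqrt2x}\mu_t(dx)\Big]\le y_N+\sqrt2\,t .
\]
By \eqref{eq:couple1}, $v$ is non-decreasing, so the case $\vec y=\vec 0$ shows that $v\le\sqrt2$. For $K<\infty$, stationarity gives
\[
\E_{\vec Y\sim\psi^N}[b(\vec Y)\wedge K]=\int\frac1t\int_0^t\E_{\vec y}[b(\vec Y_s)\wedge K]\,ds\,\psi^N(d\vec y)\le\int\Big[\Big(\sqrt2+\frac{y_N}t\Big)\wedge K\Big]\psi^N(d\vec y).
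\]
Let $t\to\infty$ and then $K\to\infty$.
\end{proof}

\subsection{Concentration of the empirical measure}\label{sub:conc}

Let $\bar\mu_t:=\E[\mu_t]$ be the mean measure of the process started from $\vec 0$.

\begin{prop}\label{prop:conc}
For all $t>0$, we have $\E[\W(\mu_t,\bar\mu_t)]\le\sqrt{8\pi t}\,e^{7t/4}N^{-1/4}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:conc}]
The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states that a square-integrable function $F$ of $N$ independent random elements satisfies $\Var F\le\frac12\sum_i\E[(F-F_i)^2]$, where $F_i$ is obtained by resampling the $i$th element. We apply it to $U_t(x):=\mu_t((x,\infty))$, as a function of the $N$ trees.

Resample one tree. Let $A_t$ and $A'_t$ be the active sets before and after resampling, both viewed as sets of particles in the $N+1$ trees. Put $D_t:=|A_t\setminus A'_t|=|A'_t\setminus A_t|$. Then $D_0=1$, and the resampling changes $U_t(x)$ by at most $D_t/N$.

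Suppose that a particle of $A\cap A'$ gives birth. Its child joins both sets, which lose their leftmost members $p$ and $p'$ respectively. If $p=p'$, then $D$ is unchanged. Otherwise, by symmetry and since ties have probability zero, we may assume that $p$ is strictly to the left of $p'$, so that $p\notin A'$. Removing $p$ from $A$ then lowers $|A\setminus A'|$ by one, and removing $p'$ from $A'$ raises it by at most one. Thus $D$ can increase only when a particle belonging to exactly one of the two sets gives birth. This happens at rate $2D$ and adds at most one to $D$. Hence
\[
\frac d{dt}\E[D_t^2]\le\E[2D_t(2D_t+1)]\le6\,\E[D_t^2].
\]
So $\E[D_t^2]\le e^{6t}$, and the Efron--Stein inequality gives $\Var U_t(x)\le e^{6t}/N$.

Since $U_t(x)\in[0,1]$, we also have, by \eqref{eq:manytoone},
\[
\Var U_t(x)\le\min\{\E[U_t(x)],\,1-\E[U_t(x)]\}\le e^t\,\Pm(B_t\ge|x|)\le e^{t-x^2/(2t)} .
\]
Taking the geometric mean of the two bounds,
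\[
\E[\W(\mu_t,\bar\mu_t)]\le\int_\R\sqrt{\Var U_t(x)}\,dx\le e^{7t/4}N^{-1/4}\int_\R e^{-x^2/(8t)}\,dx .\qedhere
\]
\end{proof}

\subsection{Identification of the limiting profile}\label{sub:limits}

\begin{prop}\label{prop:limit}
There are deterministic times $t_N$ such that, for the $N$-BBM started from $\vec 0$, we have $\rho_{t_N}(f)\to\pi_{\min}(f)$ in probability as $N\to\infty$, for every bounded Lipschitz function $f$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Let $T_N:=\lfloor\frac18\log N\rfloor$, with $N$ large enough that $T_N\ge1$. By Proposition \ref{prop:conc},
\[
\varepsilon_N:=\sup_{t\le T_N}\E[\W(\mu_t,\bar\mu_t)]\to0 .
\]
By Proposition \ref{prop:speed} and the pigeonhole principle, there is an integer $t_N\in[0,T_N-1]$ with
\[
v(t_N+1)-v(t_N)\le\sqrt2/T_N .
\]

\emph{Step 1: a limiting equation.} Let $I$ be an independent uniform index in $\{1,\dots,N\}$. Let $\nu_t$ be the law of $X^I_t-m(t)$, that is, $\bar\mu_t$ translated by $-m(t)$. Let $\beta_t$ be the law of $L_t-m(t)$. For $t\le T_N$ we have $\E|M_t-m(t)|\le\varepsilon_N$, because the identity is $1$-Lipschitz. So $\nu_t$ and $\beta_t$ are within $\W$-distance $\varepsilon_N$ of the laws of
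\[
X^I_t-M_t=Y^I_t-b(\vec Y_t)\qquad\text{and}\qquad L_t-M_t=-b(\vec Y_t)
\]
respectively. In particular, their first absolute moments are at most $2\sqrt2+\varepsilon_N$. Moreover, under the coupling \eqref{eq:couple1},
\[
\E|Y^I_t-Y^I_s|=\E|b(\vec Y_t)-b(\vec Y_s)|=v(t)-v(s),\qquad s\le t.
\]
It follows that
\begin{equation}\label{eq:frozen}
\W(\nu_s,\nu_{t_N}),\ \W(\beta_s,\beta_{t_N})\le2\sqrt2/T_N+2\varepsilon_N\qquad\text{for all }s\in[t_N,t_N+1].
\end{equation}

By the moment bound, every subsequence has a further subsequence along which $\nu_{t_N}\to\nu$ and $\beta_{t_N}\to\beta$ weakly, for probability measures $\nu$ and $\beta$, and $v(t_N)\to c\in[0,\sqrt2]$. It suffices to prove the claim along such a subsequence.

For $f\in C_c^\infty(\R)$, the identity \eqref{eq:Ito} in the frame moving at velocity $v(s)$ reads
\[
\nu_{t_N+1}(f)-\nu_{t_N}(f)=\int_{t_N}^{t_N+1}\Big[\nu_s\big(\tfrac12f''-v(s)f'+f\big)-\beta_s(f)\Big]ds .
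\]
Letting $N\to\infty$, and using \eqref{eq:frozen} and the choice of $t_N$, we obtain
\begin{equation}\label{eq:ODE}
\nu\big(\tfrac12f''-cf'+f\big)=\beta(f).
\end{equation}

\emph{Step 2: $\beta$ is a point mass at the left edge of $\nu$.} The function $x\mapsto(L_t-x)_+$ is $1$-Lipschitz and vanishes at every particle. Its integral against $\bar\mu_t$ is therefore at most $\W(\mu_t,\bar\mu_t)$. Taking expectations at $t=t_N$,
\[
\iint(\ell-x)_+\,\beta_{t_N}(d\ell)\,\nu_{t_N}(dx)\le\varepsilon_N .
\]
The integrand is continuous and non-negative, so $\iint(\ell-x)_+\,\beta(d\ell)\,\nu(dx)=0$. Hence $a:=\inf\operatorname{supp}\nu$ is finite and $\beta((a,\infty))=0$. Taking $f$ supported in $(-\infty,a)$ in \eqref{eq:ODE} shows that $\beta((-\infty,a))=0$ as well. So $\beta=\delta_a$.

\emph{Step 3: solving the equation.} We now know that $\frac12\nu''+c\nu'+\nu=\delta_a$ in the sense of distributions, and that $\nu$ vanishes on $(-\infty,a)$. A solution of the homogeneous equation that vanishes on a half-line is zero, so these two facts determine $\nu$. It has the density $g(x-a)\Ind(x>a)$, where
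\[
\tfrac12g''+cg'+g=0,\qquad g(0)=0,\qquad g'(0)=2 .
\]
If $c<\sqrt2$, then $g(x)=2\omega^{-1}e^{-cx}\sin(\omega x)$ with $\omega=\sqrt{2-c^2}$. This changes sign on $(0,\infty)$, which is impossible as $\nu\ge0$. So $c=\sqrt2$ and $g(x)=2xe^{-\sqrt2x}$, that is, $\nu$ is $\pi_{\min}$ translated by $a$.

Finally, $\rho_{t_N}$ is $\mu_{t_N}$ translated by $-L_{t_N}$. For bounded $1$-Lipschitz $f$ we therefore have
\[
\Big|\rho_{t_N}(f)-\int f(x-a)\,\nu_{t_N}(dx)\Big|\le\W(\mu_{t_N},\bar\mu_{t_N})+|L_{t_N}-m(t_N)-a| .
\]
The right-hand side tends to $0$ in probability, since $\varepsilon_N\to0$ and $\beta_{t_N}\to\delta_a$. The integral on the left tends to $\pi_{\min}(f)$.
\end{proof}

\subsection{Conclusion of the proof}\label{sub:end}

Let $\vec Y\sim\psi^N$ be coupled with $\vec Y_{t_N}$ as in \eqref{eq:couple2}, and write
\[
V(x):=\Theta^N(\vec Y)((x,\infty))\ \ge\ \rho_{t_N}((x,\infty)),\qquad\Pi(x):=\int_x^\infty\pi_{\min}(y)\,dy .
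\]
We have $\int_0^\infty V=b(\vec Y)$ and $\int_0^\infty\Pi=\sqrt2$. Since $|r|=r+2(-r)_+$ for all real $r$,
\[
\W(\Theta^N(\vec Y),\pi_{\min})=\int_0^\infty|V(x)-\Pi(x)|\,dx=b(\vec Y)-\sqrt2+2\int_0^\infty(\Pi(x)-V(x))_+\,dx .
\]
Taking expectations and using Proposition \ref{prop:speed},
\[
\E_{\vec Y\sim\psi^N}\big[\W(\Theta^N(\vec Y),\pi_{\min})\big]\le2\int_0^\infty\E\Big[\big(\Pi(x)-\rho_{t_N}((x,\infty))\big)_+\Big]dx .
\]
As $\pi_{\min}$ has no atoms, Proposition \ref{prop:limit} implies that $\rho_{t_N}((x,\infty))\to\Pi(x)$ in probability for each $x$. So the integrand tends to $0$ pointwise. It is bounded by the integrable function $\Pi$, and Theorem \ref{theo:main} follows by dominated convergence.\qed

\begin{rmk}
The same argument shows that the $N$-BBM started from $\vec 0$ satisfies $\E[\W(\rho_{s_N},\pi_{\min})]\to0$ for \emph{every} sequence $s_N\to\infty$. Replace $T_N$ by $T_N\wedge\lfloor s_N\rfloor$, and in Subsection \ref{sub:end} use \eqref{eq:couple1} and $v(s_N)\le\sqrt2$ in place of \eqref{eq:couple2} and the stationary bound.
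\end{rmk}

\end{document}
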